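# Hamiltonian fixed points on singular symplectic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homological Arnold conjecture fails for closed symplectic orbifolds. We construct non-degenerate Hamiltonian diffeomorphisms with

1. exactly $8$ fixed points on $\mathbb P(1,\dots,1,n)\times\mathbb T^2$, whose total Betti number is $4n+4$, and
2. exactly $24$ fixed points on Kähler orbifolds of real dimension six with arbitrarily large total Betti number.

Thus, in every even dimension at least six, no lower bound for the number of fixed points tends to infinity with the total Betti number.

In the other direction, we prove an Arnold inequality in intersection cohomology for singular torus quotients of projective manifolds, assuming that the stabilizers are connected and the slices are self-dual.

## 1 Introduction

All cohomology has rational coefficients, and $b(X)=\dim \mathrm H^*(X)$ denotes the total Betti number.

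### 1.1 Motivations

**1.1.1.** Reducing a Hamiltonian system by its symmetries usually produces a singular space. The mildest case is a symplectic orbifold, which arises at a regular value of the moment map. We study whether the topology of such a space forces Hamiltonian diffeomorphisms to have many fixed points, as it does for a manifold. We begin with orbifolds, and turn to worse singularities in §1.2.5.

**1.1.2. Historical background: the Arnold inequality.** Let $\varphi$ be a Hamiltonian diffeomorphism of a closed symplectic manifold $X$ whose fixed points are non-degenerate. The homological form of Arnold's conjecture [1] is the inequality
$$
\#\operatorname{Fix}(\varphi)\ \ge\ b(X). \tag{1}
$$
It was proved for tori by Conley and Zehnder [7], for monotone manifolds by Floer [8], and in general by Fukaya and Ono [9] and Liu and Tian [16]. Several other forms of the conjecture have recently been disproved (see §1.2.7).

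**1.1.3.** Both sides of (1) make sense for an orbifold. The inequality holds for small autonomous Hamiltonians by orbifold Morse theory [15]. It also holds when the odd cohomology vanishes, by the Lefschetz formula. The general case was raised by Lu [17, §1].

**Question 1.1.4.** Does (1) hold for every non-degenerate Hamiltonian diffeomorphism of a closed symplectic orbifold?

The answer is negative, even if all isotropy groups have order at most two.

**Theorem 1.1.5** (= Theorem 3.1.2). *Let $n\ge2$ and $X=\mathbb P(1,\dots,1,n)\times\mathbb T^2$, where the weight $1$ occurs $n$ times and the torus has any area. Then $b(X)=4n+4$, and $X$ has a non-degenerate Hamiltonian diffeomorphism with exactly $8$ fixed points.*

The dimension of these examples grows with $n$, so they leave open a weaker possibility.

**Question 1.1.6.** In a fixed dimension, must the number of non-degenerate fixed points tend to infinity with $b(X)$?

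### 1.2 Main results

Our main theorem answers Question 1.1.6 in the negative.

**Theorem 1.2.1** (= Theorem 4.1.2). *For every $m\ge1$ there is a Kähler orbifold $X=Y\times\mathbb T^2$, where $Y$ is a toric surface with a single singular point, such that $b(X)=4m+20$ and $X$ has a non-degenerate Hamiltonian diffeomorphism with exactly $24$ fixed points.*

**Corollary 1.2.2** (= Corollary 6.1.1). *For every $n\ge3$ there are closed Kähler orbifolds of real dimension $2n$ and arbitrarily large total Betti number that have a non-degenerate Hamiltonian diffeomorphism with exactly $24(n-2)$ fixed points.*

We do not decide Question 1.1.4 in dimension four.

**1.2.3. Loops of Hamiltonians.** A loop of Hamiltonians on $Y$ defines a Hamiltonian on $Y\times\mathbb T^2$. Its fixed points come from the parameters at which the action of a fixed point on $Y$ is stationary. We construct a loop along which the action increases at all fixed points, with at most five exceptions at any time. One exception is the singular point of $Y$, and its large isotropy group is what allows the loop to close up. The construction is finite-dimensional and uses no Floer theory.

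**1.2.4. Twisted sectors.** A fixed point with abelian isotropy group $\Gamma$ underlies $|\Gamma|$ periodic orbits in the loop space of the orbifold. Counted in this way, the examples of Theorem 1.1.5 have $8n$ orbits, which is exactly the dimension of their Chen–Ruan cohomology [4]. So our results do not contradict an inequality that counts twisted sectors. They show that such multiplicities cannot be dropped, even if one asks only for the ordinary Betti numbers.

**1.2.5. Intersection cohomology.** On a general symplectic quotient it is natural to replace cohomology by intersection cohomology, and to weight a fixed point $x$ by the total dimension of the local intersection cohomology $\mathcal{IH}^*_x$. For an orbifold all these weights equal $1$, so the resulting inequality fails in general. We prove it under two assumptions on the action.

**Theorem 1.2.6** (= Theorem 5.1.3). *Let $X=\mu^{-1}(0)/T$ be the quotient of a projective manifold $M$ by an effective linearized torus action. Assume that the stabilizers near $\mu^{-1}(0)$ are connected, and that for every $z\in\mu^{-1}(0)$ the tangent space of $M$ at $z$ is a self-dual complex representation of the stabilizer. Then every non-degenerate Hamiltonian diffeomorphism $\varphi$ of $X$ satisfies*
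$$
\sum_{x\in\operatorname{Fix}(\varphi)}\dim\mathcal{IH}^*_x\ \ge\ \dim \mathrm{IH}^*(X).
$$

**1.2.7. Relation to other works.** Lu [17] studied the degenerate form of the conjecture on weighted projective spaces. Cieliebak, Gaio and Salamon [6, §4.4] proposed studying fixed points on quotients by non-free actions, and an existence theorem was proved in [5, Theorem A]. Jayasinghe [12, Remark 7.24] discusses the prospect of an $L^2$ version of the Arnold inequality on singular spaces. Mak, Seyfaddini and Smith [19] constructed bulk-deformed Hamiltonian Floer cohomology for quotients of manifolds by finite groups, and identified it with orbifold quantum cohomology. Our orbifolds are not quotients of this kind.

On manifolds, counterexamples to the degenerate conjecture are given in [2, 13, 22], and to the stable Morse bound in [21]. None of these violates (1). The construction in [21] combines a Hamiltonian involution with finite-dimensional Morse theory, and §3 uses a finite order map in a similar way. The new feature on an orbifold is that different branches of the fixed locus can meet, and so share critical points.

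The proof of Theorem 1.2.6 uses the fact that self-duality of the slices makes a variation of GIT small. This is due to Meinhardt and Reineke [20] for quivers, and to Bu, Davison, Ibáñez Núñez, Kinjo and Pădurariu [3, §§7.2–7.3] for symmetric stacks. We include the short argument for tori.

### Notations and conventions

- Orbifolds are effective, and $\operatorname{Fix}(\varphi)$ is a subset of the underlying space.
- A Hamiltonian on $Y$ is a smooth function $H$ on $[0,1]\times Y$. Its flow is $\varphi_H^t$, and $\varphi_H=\varphi^1_H$.
- If $\omega=dx\wedge d\beta$, Hamilton's equations are $\dot\beta=\partial_xH$ and $\dot x=-\partial_\beta H$. Toric angle coordinates take values in $\mathbb R/\mathbb Z$.
- The isotopy $\varphi_H^t\circ\varphi_G^t$ is generated by $H+G\circ(\varphi_H^t)^{-1}$.
- $\mathbb T^2_A$ is the two-torus of area $A$.

## 2 Hamiltonian flows on orbifolds

This section collects three elementary lemmas, and then reduces the construction of examples on $Y\times\mathbb T^2$ to that of two paths of Hamiltonians on $Y$. Throughout, $Y$ is a closed symplectic orbifold with isolated singular points.

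### 2.1 Fixed points

**2.1.1. Non-degeneracy.** Let $q$ be a fixed point of a Hamiltonian diffeomorphism $\varphi$ of an orbifold. In a chart $V/\Gamma$ centred at $q$, the map $\varphi$ has $|\Gamma|$ lifts. We call $q$ *non-degenerate* if no lift has a differential with eigenvalue $1$ at the origin.

The singular points of $Y$ are fixed by every Hamiltonian flow. By the implicit function theorem, a non-degenerate fixed point in $Y$ continues to a unique smooth branch of non-degenerate fixed points when the Hamiltonian varies. All fixed points of a small perturbation of $\varphi$ lie near $\operatorname{Fix}(\varphi)$.

**Lemma 2.1.2.** *Let $Y$ be a symplectic toric four-orbifold with isolated singular points, and let $H$ be a smooth function of the moment map.*

1. *A point over the interior of the moment polygon is fixed by $\varphi_H$ if and only if $dH$ is integral there.*
2. *A point over the interior of an edge with primitive direction $e$ is fixed if and only if $dH(e)\in\mathbb Z$.*
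3. *The point over a vertex is fixed. It is non-degenerate if and only if $dH(e)\notin\mathbb Z$ for both adjacent edges.*

*Proof.* The map $\varphi_H$ acts on each torus orbit as the element $\exp(dH)$ of the torus, which gives (1) and (2). At a vertex, the differentials of all lifts are diagonal in a chart whose axes cover the two adjacent spheres. Some lift has eigenvalue $1$ on an axis exactly when $\exp(dH)$ acts trivially on the corresponding sphere. ∎

The next lemma is a weak form of Yorke's estimate [25].

**Lemma 2.1.3.** *Let $\gamma$ be an orbit of period $T$ of a vector field $Z$ on an open subset of $\mathbb R^N$. If $\|dZ\|\le c<1/T$ along $\gamma$, then $\gamma$ is constant.*

*Proof.* Put $M=\max|\dot\gamma|$. Then $|\ddot\gamma|\le cM$. Since $\dot\gamma$ has mean zero, $M\le TcM$, so $M=0$. ∎

**Lemma 2.1.4.** *Let $F,G$ be smooth functions on $Y$. Let $U$ be a compact subset of the smooth locus on which the first and second derivatives of $F$ vanish. Then $U$ has a neighbourhood in which, for all small $\varepsilon$, the fixed points of $\varphi_{F+\varepsilon G}$ are exactly the critical points of $F+\varepsilon G$.*

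*Proof.* Each point of $U$ has a chart in which the Hamiltonian vector field of $F+\varepsilon G$ has derivative of norm at most $1/2$ for small $\varepsilon$. Orbits starting in a smaller neighbourhood stay in this chart up to time one. Apply Lemma 2.1.3 and the compactness of $U$. ∎

### 2.2 Suspension of loops

**2.2.1. Rates.** Let $(H_s)$ be a smooth path of Hamiltonians on $Y$. Its *rate* is the function
$$
r(s,q)=\int_0^1(\partial_sH_s)\bigl(t,\varphi^t_{H_s}(q)\bigr)\,dt .
$$
Along a branch of fixed points, this is the usual derivative of the action.

**Definition 2.2.2.** A path $(H_s)$, parametrized by a compact interval, is *admissible of order $k$* if for every $s$:

1. the rate is non-zero at every fixed point of $\varphi_{H_s}$;
2. it is negative at exactly $k$ fixed points, and these are non-degenerate.

There is no condition on the set of fixed points of positive rate, which may be infinite. Admissibility is preserved by increasing affine changes of parameter.

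**Proposition 2.2.3.** *Let $(H_s)$ and $(H'_s)$, $0\le s\le1$, be admissible paths of orders $k$ and $k'$, and suppose that*
$$
H_1<H'_0,\qquad H'_1<H_0\qquad\text{on }[0,1]\times Y .
$$
*Let $C$ bound the absolute values of $\partial_sH_s$, $\partial_sH'_s$, $H_0'-H_1$ and $H_0-H_1'$. Then for every $A>4C$, the orbifold $Y\times\mathbb T^2_A$ has a non-degenerate Hamiltonian diffeomorphism with exactly $4(k+k')$ fixed points.*

*Proof.* Join $H_1$ to $H'_0$, and $H'_1$ to $H_0$, by linear paths. These have positive rate everywhere. We obtain a piecewise smooth loop parametrized by $\mathbb R/4\mathbb Z$.

We first smooth its four corners. Put a corner at $s=0$, and extend the incoming and outgoing pieces to smooth paths $H^-_s$ and $H^+_s$ defined near $0$. Suppose that $H^-$ is the linear piece and that $H^+$ has order $k$; the other cases are the same.

Choose a smooth function $\lambda$ which is $0$ on $(-\infty,-1]$ and satisfies $\lambda(-s)=1-\lambda(s)$, with $\lambda'>0$ on $(-1,1)$. For small $\eta>0$, set
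$$
v(s)=\int_{-\infty}^s\lambda(s'/\eta)\,ds',\qquad u(s)=s-v(s),\qquad \widetilde H_s=H^-_{u(s)}+H^+_{v(s)}-H^+_0 .
$$
This agrees with the given loop for $|s|\ge\eta$. Its rate is
$$
(1-\lambda(s/\eta))\,r^-+\lambda(s/\eta)\,r^+,
$$
where $r^-(u,v,q)$ and $r^+(u,v,q)$ are the rates of the family $H_u^-+H_v^+-H_0^+$ in the directions $u$ and $v$. We have $r^->0$ everywhere.

At $u=v=0$, the fixed set consists of a compact set on which $r^+>0$, and of $k$ non-degenerate points at which $r^+<0$. So for small $\eta$, every fixed point with $|s|\le\eta$ either has positive rate or lies on one of $k$ smooth non-degenerate branches. Along such a branch the rate is
$$
(r^--r^+)\bigl(c(s)-\lambda(s/\eta)\bigr),\qquad c=\frac{r^-}{r^--r^+}.
$$
The function $c$ stays in a compact subset of $(0,1)$, and its derivative is bounded independently of $\eta$. Hence at any zero of $c(s)-\lambda(s/\eta)$, the derivative $c'(s)-\eta^{-1}\lambda'(s/\eta)$ is negative. Since the rate changes sign on $[-\eta,\eta]$, it has exactly one zero on the branch, and this zero is simple.

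We now have a smooth loop $\widetilde H_s$ with exactly $2(k+k')$ pairs $(s,q)$ such that $q$ is a fixed point of rate zero. For small $\eta$ we also have $|r|<A/4$ everywhere.

Write $\mathbb T^2_A=\mathbb R/4\mathbb Z\times\mathbb R/\frac A4\mathbb Z$, with symplectic form $ds\wedge d\theta$. As a Hamiltonian on $Y\times\mathbb T^2_A$, the loop has time-one map
$$
\Phi(q,s,\theta)=\bigl(\varphi_{\widetilde H_s}(q),\ s,\ \theta+r(s,q)\bigr).
$$
Let $\kappa(\theta)$ be a Morse function with two critical points and $|\kappa'|<1$. Its time-one map is $\Psi(q,s,\theta)=(q,s-\kappa'(\theta),\theta)$. A point is fixed by $\Phi\circ\Psi$ if and only if
$$
\kappa'(\theta)=0,\qquad \varphi_{\widetilde H_s}(q)=q,\qquad r(s,q)=0 .
$$
There are $4(k+k')$ such points.

Finally, let $(\dot q,\dot s,\dot\theta)$ be fixed by the differential of a lift at one of them. The $s$-component gives $\kappa''(\theta)\dot\theta=0$, so $\dot\theta=0$. The $q$-component says that $(\dot q,\dot s)$ is tangent to the branch through $(q,s)$. The $\theta$-component says that $dr$ vanishes on it. The zero of $r$ on the branch is simple, so the vector is zero. ∎

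## 3 Weighted projective spaces

Here we apply Proposition 2.2.3 to small perturbations of a map of finite order.

**3.1.1.** Let $n\ge 2$, and let $Y=\mathbb P(1,\dots,1,n)$ with coordinates $[z_1:\dots:z_n:z_0]$ and its standard symplectic form. We have $b(Y)=n+1$. The only singular point is $p=[0:\dots:0:1]$.

**Theorem 3.1.2.** *For every $A>0$, the orbifold $Y\times\mathbb T^2_A$ has a non-degenerate Hamiltonian diffeomorphism with exactly $8$ fixed points.*

*Proof.* Put $\zeta=e^{2\pi i/n}$, and consider
$$
R[z_1:\dots:z_n:z_0]=[\zeta z_1:\zeta^2z_2:\dots:\zeta^nz_n:z_0].
$$
This is the time-one map of a component $E$ of the toric moment map, and $R^n=\mathrm{id}$. A point is fixed exactly when at most one of $z_1,\dots,z_n$ is non-zero. So $\operatorname{Fix}(R)$ is the union of $n$ copies $C_1,\dots,C_n$ of $C=\mathbb P(1,n)$, meeting only at $p$. In the chart at $p$, each lift of $R$ fixes exactly one coordinate axis.

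Let $u$ be the affine function of the moment map of $C$ which has minimum $-1$ at $p$ and maximum $1/2$. The disc $\{u\ge-3/4\}$ is displaced from itself by a compactly supported diffeomorphism $\psi$ of $C\setminus\{p\}\cong\mathbb R^2$. Put $v=u\circ\psi$. Then $u$ and $v$ are Morse functions with two critical points each, and $-2\le u+v<-1/4$.

Place these functions on every $C_i$, and extend them to $R$-invariant smooth functions on $Y$. Near $p$ one can use $u(p)+\sum_i(u(z_i)-u(p))$, and likewise for $v$. Elsewhere one uses a partition of unity and averages over $R$. By interpolating both extensions to the constant $-1$ outside a small invariant neighbourhood of $\operatorname{Fix}(R)$, we arrange that
$$
-\tfrac52<u+v<-\tfrac18\quad\text{on }Y. \tag{2}
$$

Let $h$ be $u$ or $v$, and let $c\neq0$ be small. We determine the fixed points of $R\circ\varphi_{ch}$. The two factors commute, so a fixed point is an $n$-periodic point of the flow of $ch$. In a chart it lifts to an orbit of period $n^2$, which is constant by Lemma 2.1.3. Thus the fixed points are the critical points of $h$ that lie in $\operatorname{Fix}(R)$. By invariance, these are the critical points of the restrictions $h|_{C_i}$. They are $p$, where $h=-1$, and one point on each $C_i$, where $h=1/2$.

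The point $p$ is non-degenerate. Indeed, the differential of a lift is $\widetilde R\exp(cL)$, where $\widetilde R$ is a lift of $R$ and commutes with the linearized vector field $L$ of $h$. For small $c$, an eigenvalue $1$ can occur only on the axis fixed by $\widetilde R$. There $L$ is invertible, because $h|_{C_i}$ is Morse, so it does not occur.

Now take $\varepsilon>0$ small and consider the paths
$$
E+\varepsilon\sigma\,u\circ\varphi_E^{-t},\qquad\qquad E-\varepsilon\tau\,v\circ\varphi_E^{-t}-\frac\varepsilon8,
$$
where $\sigma$ increases from $1/20$ to $1$ and $\tau$ decreases from $1$ to $1/20$. Their time-one maps are $R\circ\varphi_{\varepsilon\sigma u}$ and $R\circ\varphi_{-\varepsilon\tau v}$, and their rates are $\varepsilon u$ and $\varepsilon v$. So both are admissible of order $1$. The two inequalities required in Proposition 2.2.3 are those in (2). The constant $C$ is $O(\varepsilon)$, so every area $A$ is allowed. ∎

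## 4 Examples in dimension six

In this section we construct admissible paths of orders $1$ and $5$ on toric surfaces with arbitrarily large total Betti number.

### 4.1 The toric surface

**4.1.1.** Fix $m\ge1$. For $L$ large and $\delta>0$ small, let $Y$ be the symplectic toric orbifold [15] with moment polygon
$$
|y|\le1,\qquad m|y|\ \le\ x\ \le\ L-\sum_{j=1}^m\max(y-j\delta,0),
$$
and with all edge labels equal to $1$. It is Kähler. Over the interior of the polygon, $\omega=dx\wedge d\beta+dy\wedge d\alpha$.

The polygon has $m+5$ vertices, so $b(Y)=m+5$. All of them are smooth points except the point $p$ over the origin, which is an $A_{2m-1}$ singularity. Let $q_j$ be the point over the vertex at height $j\delta$, and let $S_\pm$ be the spheres $\{y=\pm1\}$. The function $y$ generates a circle action which fixes $p$, the $q_j$ and $S_\pm$, and is free elsewhere.

**Theorem 4.1.2.** *For suitable $L$ and $\delta$, and all sufficiently large $A$, the orbifold $Y\times\mathbb T^2_A$ has a non-degenerate Hamiltonian diffeomorphism with exactly $24$ fixed points.*

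**4.1.3. The disc $D$.** Over $m<x<L-m$, the orbifold $Y$ is the product of a cylinder with coordinates $(x,\beta)$ and a sphere with coordinates $(y,\alpha)$. Take $L=10m+100$. Then the cylinder $\{m+1<x<L/2\}$ contains a symplectically embedded closed round disc $D$ of area $m+3$. Let $w\colon D\to[0,m+3]$ be the moment map for the rotation of $D$, and put
$$
W=\{w<m+2\}\times S^2\subset Y .
$$

**4.1.4. The box $B$.** Put $r_0=1/100$ and $y_0=1/(200m)$. Use $y$ and $v=(x-\frac1{16},\beta,\alpha)\in\mathbb R^3$ as coordinates on the set $\{|v|\le2r_0,\ |y|\le3y_0\}$, which lies over the interior of the polygon. Let
$$
B=\{|v|\le r_0,\ |y|\le 2y_0\},\qquad b=b_1(|v|^2)\,b_2(y).
$$
Here $b_1$ and $b_2$ are smooth with values in $[0,1]$, and $b$ is supported in $B$. We require that $b_1$ be non-increasing and equal to $1$ for $|v|\le r_0/2$, and that $b_2=1$ for $|y|\le y_0$.

**4.1.5. Order of the constants.** First choose $0<\rho<1/32$ so small that $2\rho|b_1'|<1$ and the flow of $\rho b$ moves points by less than $y_0/4$ in time at most one. This choice does not depend on $\delta$. Then choose $\delta$ so small that
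$$
\sigma_0:=\bigl((m+1)^2+1\bigr)\delta<\rho/8,\qquad (m+1)\delta<y_0/4, \tag{3}
$$
and that Lemma 4.3.2 holds. A last constant $\varepsilon$ will be chosen after $\delta$.

**4.1.6. The reference Hamiltonian.** Choose a smooth convex function $f$ with $f(0)=0$ such that

- $f'=\frac12$ for $y\le\delta/2$, and $f'=m+\frac12$ for $y\ge(m+1)\delta$;
- for $1\le j\le m$, we have $f'(y)=j$ exactly when $|y-j\delta|\le\delta/4$.

The function $g(y)=m+1+y/2-f(y)$ takes values in $[1,m+1]$ for $|y|\le1$. Choose a smooth function $\chi$ with $\chi(0)=1$, with $-\frac1{m+1}<\chi'<0$ on $[0,m+2)$, and with $\chi=0$ on $[m+2,\infty)$. Set
$$
F=f(y)+\chi(w)g(y),
$$
where the second term is extended by zero outside $W$. Define the *slabs*
$$
U_j=\{|y-j\delta|\le\delta/4\}\setminus W,\qquad 1\le j\le m .
$$

**Lemma 4.1.7.** *The fixed set of $\varphi_F$ consists of the slabs $U_j$, the sets $S_\pm\setminus W$, and three non-degenerate points, namely $p$ and the two points $e_\pm=\{w=0,\ y=\pm1\}$.*

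*Proof.* Outside $W$, the map $\varphi_F$ is the circle action through the angle $f'(y)$. This gives the slabs, the sets $S_\pm\setminus W$, and $p$. Near $p$ we have $F=y/2$ and the edge directions are $(m,\pm1)$, so $p$ is non-degenerate by Lemma 2.1.2.

On $W$, the function $F$ depends only on $(w,y)$, and $\varphi_F$ rotates $D$ through the angle $\chi'(w)g(y)\in(-1,0)$. Hence fixed points have $w=0$. There $F=m+1+y/2$, so the sphere is rotated by a half turn. Its poles $e_\pm$ are non-degenerate fixed points. ∎

### 4.2 A path of order one

**4.2.1.** We lower $F$ near $p$. Put $a=\frac{2m+1}{4m}\in(\frac12,\frac34]$ and
$$
\ell=ax+\tfrac{m+1}2\,y,\qquad u=\ell-f(y).
$$
The derivatives of $\ell$ in the edge directions $(m,1)$ and $(-m,1)$ are $m+\frac34$ and $\frac14$. Comparing with $f'$ gives
$$
0\ \le\ u-a(x-m|y|)-\tfrac14|y|\ \le\ m(m+1)\delta . \tag{4}
$$
In particular $u\ge0$, and $\{u\le1/8\}$ is contained in $\{x<m,\ |y|\le1/2\}$. This set does not meet $W$, and the only edges it meets are the two through $p$. By (3) and (4), we also have $u<1/16$ on $B$.

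Choose a smooth function $\nu$ with $\nu=0$ on $[0,\infty)$, with $0<\nu'\le1$ on $(-\infty,0)$, and with $\nu'=1$ on $(-\infty,-\delta]$. Define
$$
H_\sigma=F+\nu(u-\sigma)+\rho\,(\sigma-\tfrac14),\qquad \sigma_0\le\sigma\le\tfrac18 .
$$

**Proposition 4.2.2.** *The path $(H_\sigma)$ is admissible of order $1$.*

*Proof.* The set $\{u<\sigma\}$ and its complement are invariant under the flow. On the complement the rate is $\rho>0$.

On $\{u<\sigma\}$, the Hamiltonian is a function of $(x,y)$ with differential
$$
\lambda\,d\ell+(1-\lambda)f'(y)\,dy,\qquad \lambda=\nu'(u-\sigma)\in(0,1].
$$
We apply Lemma 2.1.2.

- Over the interior, the $x$-derivative is $\lambda a\in(0,1)$.
- Along the lower edge, the derivative is $\frac\lambda4+\frac{1-\lambda}2\in[\frac14,\frac12]$.
- Along the upper edge, it is $\lambda(m+\frac34)+(1-\lambda)f'(y)$. For $y\ge(m+1)\delta$ this lies in $[m+\frac12,m+\frac34]$. For $y\le(m+1)\delta$, (4) gives $u\le(m+1)^2\delta\le\sigma-\delta$, so $\lambda=1$ and the derivative is $m+\frac34$.

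None of these numbers is an integer. So $p$ is the only fixed point in $\{u<\sigma\}$, and it is non-degenerate. Its rate is $\rho-1<0$. ∎

**Remark 4.2.3.** This is where the singularity is used. The derivatives of $\ell$ along the two edges differ by more than $m$, and yet $\partial_x\ell<1$. This is possible because the edge directions span a sublattice of index $2m$.

### 4.3 Functions on the slabs

**4.3.1.** Put $N_j=\{|y-j\delta|<\delta/2\}$ and $F_j=F-jy$. Since $F$ is invariant under the circle action, $\varphi_{F_j}=\varphi_F$. All derivatives of $F_j$ vanish on $U_j$. We now perturb $F_j$ so that its only critical point near $U_j$ lies in the box $B$.

**Lemma 4.3.2.** *If $\delta$ is small, then for each $j$ there is a smooth function $G_j$, supported in $N_j$, with the following properties on $\{|y-j\delta|<\delta/3\}$.*

1. *For $|v|\le2r_0$, the function $G_j$ is the sum of $c|v|^2$ and a function of $y$, where $c>0$ is a constant.*
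2. *For every $\varepsilon>0$, the critical points of $F_j+\varepsilon G_j$ lie in $\{v=0\}\cup\{w=0\}$.*

*Proof.* It suffices to construct $G_j$ on $N_j$ and multiply it by a cut-off function of $y$. We first construct a function $G$ whose critical point lies near $q_j$, and then move that point.

Away from the left edge, $N_j$ lies in the toric chart at $q_j$. Choose complex coordinates $z_1,z_2$ on this chart such that $|z_1|^2$ and $|z_2|^2$ are the primitive affine functions defining the two edges through $q_j$. We order them so that
$$
|z_1|^2-|z_2|^2=y-j\delta,\qquad Q:=|z_1|^2+|z_2|^2=2(L-x)+e(y),
$$
where $e$ is affine and is $O(\delta)$ on $N_j$. The last expression defines $Q$ on all of $N_j$.

Choose $\kappa\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,10]$ and to $0$ on $[50,\infty)$, with $|\kappa'(Q)|<1/(4\sqrt{2Q})$. This is possible because the integral of the bound over $[10,50]$ exceeds $1$. For $x\ge L/2$, put
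$$
G=Q-2\kappa(Q)\operatorname{Re}(z_1+z_2).
$$
If $Q\ge10$, then $|z_1|,|z_2|>2$. Differentiating in $Q$, with $y$ and the arguments of $z_1,z_2$ held fixed, gives
$$
\partial_QG\ \ge\ 1-\frac1{2|z_1|}-\frac1{2|z_2|}-2|\kappa'(Q)|\sqrt{2Q}\ >\ 0 .
$$

On $N_j\cap\{x\le L/2\}$ the circle acts freely. The quotient is the product of a $y$-interval and a disc $\Delta$, and we may take the projection to $\Delta$ to be $(x,\beta)$ for $x\ge1$. Since $\Delta\setminus\operatorname{int}D$ is an annulus, there is a function $\gamma$ on $\Delta$ with only one critical point, which equals $\mathrm{const}-w$ on $D$ and $2(L-x)$ near $\partial\Delta$. We extend $G$ by $\gamma+e(y)$.

Consider the critical points of $F_j+\varepsilon G$ in $N_j$.

- On $W\setminus\{w=0\}$ there are none, since the $w$-derivative is $\chi'g-\varepsilon<0$.
- On $\{Q\ge10\}\setminus W$ there are none, since $F_j$ is a function of $y$ there, and $G$ has no critical points on the level sets of $y$.
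- On $\{Q<10\}$, put $\lambda=(f'(y)-j)/\varepsilon$. The critical point equations are $(1+\lambda)z_1=1$ and $(1-\lambda)z_2=1$. They imply
$$
y-j\delta=\frac{-4\lambda}{(1-\lambda^2)^2}.
$$
Convexity of $f$ gives $\lambda\,(y-j\delta)\ge0$. Hence $\lambda=0$ and $z=(1,1)$.

It remains to move this point. For small $\delta$, every level of $y$ in $N_j$ contains the connected three-manifold
$$
\Omega=\{(x,\beta,\alpha):\ \tfrac1{32}<x<L-\tfrac12,\ (x,\beta)\notin D\}.
$$
It contains the ball $\{|v|\le2r_0\}$, and on the level $y=j\delta$ it contains the point $z=(1,1)$. Near that point $G=|z-(1,1)|^2-2$, so $G$ has a non-degenerate minimum there on the level $y=j\delta$.

This formula does not involve $\delta$. So for small $\delta$, the Morse lemma with parameters gives a smooth family of orientation-preserving embeddings
$$
\iota_y\colon\{|v|\le2r_0\}\to\Omega,\qquad |y-j\delta|\le\delta/2,
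$$
such that $\iota_{j\delta}(0)=(1,1)$ and $G(\iota_y(v),y)-c|v|^2$ depends only on $y$, for some $c>0$. By the disc theorem and isotopy extension [11, Chapter 8], the $\iota_y$ extend to a smooth family of diffeomorphisms of $\Omega$ supported in a fixed compact set. These define a diffeomorphism $\Theta$ of $N_j$ which preserves $y$ and is the identity on $W$. Thus $F_j\circ\Theta=F_j$, and $G_j=G\circ\Theta$ has the required properties. ∎

### 4.4 A path of order five

**4.4.1.** Choose a Morse function on $S_\pm$ which has exactly two critical points and equals $\mathrm{const}-w$ on $D$. Extend it to a circle-invariant function $G_\pm$ supported in $\{\pm y>1/2\}$. For $\varepsilon>0$, define the time-dependent Hamiltonian
$$
K=F+\varepsilon(G_++G_-)+\varepsilon\sum_{j=1}^mG_j\circ\varphi_{jy}^{-t}.
$$
Its flow preserves each $N_j$ and equals $\varphi^t_{jy}\circ\varphi^t_{F_j+\varepsilon G_j}$ there. Hence
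$$
\varphi_K=\varphi_{F_j+\varepsilon G_j}\quad\text{on }N_j. \tag{5}
$$

**Lemma 4.4.2.** *For small $\varepsilon$, the map $\varphi_K$ has exactly five fixed points outside $B$, and they are non-degenerate.*

*Proof.* All fixed points lie near the set described in Lemma 4.1.7. Each of $p,e_+,e_-$ contributes one non-degenerate fixed point. By (5) and Lemma 2.1.4, the fixed points near $U_j$ are critical points of $F_j+\varepsilon G_j$. They lie in $B$ by Lemma 4.3.2.

Near $S_\pm$ the Hamiltonian $K$ is circle-invariant, so its flow preserves $S_\pm$. Along $S_\pm\setminus W$, the map $\varphi_F$ acts by $-1$ on the normal bundle. Therefore the fixed points of $\varphi_K$ near $S_\pm\setminus W$ lie on $S_\pm$. By Lemma 2.1.4 applied to this sphere, they are critical points of $\chi(w)g(\pm1)+\varepsilon G_\pm$.

This function has negative $w$-derivative on $D\setminus\{w=0\}$. So the only such fixed point is the minimum of $G_\pm|_{S_\pm}$. It is non-degenerate: along the sphere the differential is conjugate to a small non-trivial rotation, and in the normal direction it is close to $-1$. This gives two more points. ∎

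**Lemma 4.4.3.** *For small $\varepsilon$ and all $\tau\in[0,\rho]$, every fixed point $q\in B$ of $\varphi_K\circ\varphi_{-\tau b}$ satisfies $b(q)=1$.*

*Proof.* Put $q'=\varphi_{-\tau b}(q)\in B$, so that $\varphi_K(q')=q$.

Suppose that $|y(q)|\ge y_0/2$. Then $|y(q')|>y_0/4$. By (3), the map $\varphi_K$ acts on $q'$ by adding $1/2$ to $\alpha$, so $\varphi_K(q')\notin B$. This is impossible.

Hence $|y(q)|<y_0/2$, and the orbit from $q$ to $q'$ stays where $b_2=1$. If $|v(q)|\le r_0/2$ we are done, so suppose that $|v(q)|>r_0/2$. Put $\vartheta=-2\tau b_1'(|v(q)|^2)\in[0,1)$. The flow from $q$ to $q'$ preserves $\alpha$, rotates the vector $(x-\frac1{16},\beta)$ through $\vartheta$ radians, and changes $y$ by $-\vartheta\alpha$.

In particular, $\varphi_K$ preserves the $\alpha$-coordinate of $q'$. As $\varepsilon\to0$, the points of $B$ with this property converge uniformly to $B\cap\{f'(y)\in\mathbb Z\}$, which lies in the union of the slabs. The vector field of $F_j$ vanishes on $U_j$. So for small $\varepsilon$, the orbit of $F_j+\varepsilon G_j$ from $q'$ to $q$ has length less than $r_0/2$ and stays in the region of Lemma 4.3.2(1). Along it, the vector $(x-\frac1{16},\beta)$ rotates through $2\varepsilon c$ radians, and $\dot y=-2\varepsilon c\,\alpha$.

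The total angle $\vartheta+2\varepsilon c$ lies in $(0,2\pi)$. Since $q$ is fixed, we get $(x-\frac1{16},\beta)=0$, and so $|\alpha(q)|>r_0/2$. Then $\alpha$ keeps its sign along both orbits. Thus $y$ moves in the same direction along both, and strictly along the second. This contradicts the fact that $q$ is fixed. ∎

**4.4.4.** Define
$$
H'_\tau=K-\tau\,b\circ(\varphi_K^t)^{-1}+\tfrac12(\tau-\rho),
$$
and let $\tau$ *decrease* from $\rho$ to $0$.

**Proposition 4.4.5.** *For small $\varepsilon$, this path is admissible of order $5$.*

*Proof.* The flow of $H'_\tau$ is $\varphi^t_K\circ\varphi^t_{-\tau b}$, and $b$ is conserved by its own flow. So the rate with respect to the parameter $-\tau$ is $b(q)-\frac12$.

Outside $B$ the time-one map is $\varphi_K$, and the rate is $-\frac12$. By Lemma 4.4.2 there are five fixed points there, all non-degenerate. The fixed points in $B$ have rate $\frac12$ by Lemma 4.4.3. ∎

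### 4.5 Closing the loop

**4.5.1. Proof of Theorem 4.1.2.** We check the two inequalities required by Proposition 2.2.3. The flow of $F$ preserves $u$ along orbits starting in $B$. So we may take $\varepsilon$ so small that
$$
|K-F|<\rho/8,\qquad \varphi_K^t(B)\subset\{u<1/16\}\quad(0\le t\le1).
$$
On $\{u<1/16\}$ we have $\nu(u-\frac18)\le-\frac1{16}+\delta<-\rho$, and $\nu\le0$ everywhere. Hence $\nu(u-\frac18)\le-\rho\,b\circ(\varphi_K^t)^{-1}$ on all of $Y$, and
$$
H_{1/8}=F+\nu(u-\tfrac18)-\tfrac\rho8\ <\ K-\rho\,b\circ(\varphi_K^t)^{-1}=H'_\rho .
$$
Next, $u\ge0$ gives $\nu(u-\sigma_0)\ge-\sigma_0>-\rho/8$. Therefore
$$
H'_0=K-\tfrac\rho2\ <\ F-\tfrac{3\rho}8\ <\ H_{\sigma_0}.
$$
So each path ends strictly below the start of the other. By Propositions 4.2.2, 4.4.5 and 2.2.3, we obtain a non-degenerate Hamiltonian diffeomorphism of $Y\times\mathbb T^2_A$ with $4(1+5)=24$ fixed points. ∎

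## 5 Symmetric torus quotients

We now prove the positive result, by moving the fixed points to a nearby smooth quotient and applying (1) there.

### 5.1 The Arnold inequality in intersection cohomology: Statement

**5.1.1. Assumptions.** Let $M\subset\mathbb P^N$ be a connected projective manifold with the Fubini–Study form. Let a compact torus $T$ act unitarily on $\mathbb C^{N+1}$, preserving $M$ and acting effectively on it, with moment map $\mu$. Put $X_\xi=\mu^{-1}(\xi)/T$, and suppose that $X=X_0$ is non-empty. We assume:

1. the stabilizers of all points in a neighbourhood of $\mu^{-1}(0)$ are connected;
2. for each $z\in\mu^{-1}(0)$, the tangent space of $M$ at $z$ is self-dual as a complex representation of the stabilizer.

These hold, for example, for a semi-free circle action whose fixed components on the zero level have equal index and coindex.

Let $z\in\mu^{-1}(0)$ have stabilizer $S$, and write $T=S\times T'$. By the local normal form [23, §2], a neighbourhood of $Tz$ is modelled on $T'\times\mathfrak t'^*\times V$, with moment map $(t',\eta,v)\mapsto(\mu_V(v),\eta)$. Here the *slice* $V$ is a unitary representation of $S$, and $\mu_V$ is its quadratic moment map. The tangent space at $z$ is the sum of $V$ and a trivial representation, so $V$ is faithful and self-dual.

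**Definition 5.1.2.** A *Hamiltonian diffeomorphism* $\varphi$ of $X$ is the map induced by $\varphi_H$ for a $T$-invariant Hamiltonian $H$ on $M$. Suppose that $[z]$ is fixed, say $\varphi_H(z)=tz$. The differential of $t^{-1}\varphi_H$ induces an $S$-equivariant symplectic map $\Lambda$ of $V$. We call $[z]$ *non-degenerate* if
$$
h\Lambda v\ne v\qquad\text{for all }h\in S\text{ and all }v\in\mu_V^{-1}(0)\setminus\{0\}.
$$

For actions with finite stabilizers, the same definition gives the notion in §2.1.1.

**Theorem 5.1.3.** *Under the assumptions of §5.1.1, if all fixed points of $\varphi$ are non-degenerate, then they are finite in number and*
$$
\sum_{x\in\operatorname{Fix}(\varphi)}\dim\mathcal{IH}^*_x\ \ge\ \dim\mathrm{IH}^*(X).
$$

### 5.2 The Arnold inequality in intersection cohomology: Proof

**5.2.1.** Only finitely many pairs $(S,V)$ occur on $\mu^{-1}(0)$. Choose a rational $\xi\in\mathfrak t^*$ such that, for each of them, the restriction $\xi_S\in\mathfrak s^*$ is not in the span of fewer than $d=\dim S$ weights of $V$. By the normal form and assumption (1), the torus acts freely on $\mu^{-1}(\varepsilon\xi)$ for small $\varepsilon>0$. Thus $X_{\varepsilon\xi}$ is a closed symplectic manifold.

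For $x=[z]$, list the non-zero weights of $V$ with multiplicity. Let $n_x$ be the number of $d$-element subsets of this list which form a basis of $\mathfrak s^*$ and contain $\xi_S$ in their positive cone. If $S$ is trivial, $n_x=1$.

**Lemma 5.2.2** (cf. [3, §7.3], [20]). *For small rational $\varepsilon>0$, we have $b(X_{\varepsilon\xi})=\dim\mathrm{IH}^*(X)$ and $n_x\le\dim\mathcal{IH}^*_x$.*

*Proof.* The spaces $X_{\varepsilon\xi}$ and $X$ are GIT quotients [14], and variation of GIT gives a projective morphism $\pi\colon X_{\varepsilon\xi}\to X$ [24]. By Luna's slice theorem [18], the fibre $\pi^{-1}(x)$ is the quotient by $S_{\mathbb C}$ of the $\xi_S$-semistable part of the null cone of $V$.

The non-zero weights of $V$ span $\mathfrak s^*$ and come in $k$ opposite pairs. Hence the stable locus of $V$ is dense, and the stratum of $X$ through $x$ has complex codimension $2k-d$. The null cone is a union of linear subspaces of dimension $k$. So for $d>0$,
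$$
2\dim_{\mathbb C}\pi^{-1}(x)\le2(k-d)<2k-d .
$$
Over the open stratum, $\pi$ is an isomorphism. It is therefore a small resolution, and [10, §6.2] gives $\mathrm H^*(X_{\varepsilon\xi})\cong\mathrm{IH}^*(X)$ and $\mathrm H^*(\pi^{-1}(x))\cong\mathcal{IH}^*_x$.

The torus that rescales the $2k$ weight coordinates acts on $\pi^{-1}(x)$ with exactly $n_x$ fixed points. So $n_x$ is the Euler characteristic of this fibre, which proves the inequality. ∎

**Lemma 5.2.3.** *For a dense set of $\Lambda\in\operatorname{Sp}(V)^S$, the induced map of $\mu_V^{-1}(\xi_S)/S$ has at most $n_x$ fixed points, all non-degenerate.*

*Proof.* For each pair $\pm\alpha$ of non-zero weights, let $V_{\pm\alpha}$ be the sum of the two weight spaces, each of dimension $k_\alpha$. Give it the complex structure for which $S$ acts through $\alpha$. Its moment map is then $\alpha$ times a Hermitian form of signature $(k_\alpha,k_\alpha)$, and
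$$
\operatorname{Sp}(V)^S=\operatorname{Sp}(V^S)\times\prod_{\pm\alpha}\operatorname{U}(k_\alpha,k_\alpha).
$$
For a dense set of $\Lambda$, there is no eigenvalue $1$ on $V^S$, and the eigenvalues on each $V_{\pm\alpha}$ are simple.

Call an eigenline in $V_{\pm\alpha}$ *elliptic* if its eigenvalue has modulus one. Such a line is orthogonal to all other eigenlines, so it is not isotropic. We assign it the weight $\alpha$ or $-\alpha$ according to the sign of the Hermitian form. At most $k_\alpha$ elliptic lines have each of these two weights.

We can vary the eigenvalues on the elliptic lines independently. So we may also assume that, for every $h\in S$, the elliptic lines fixed pointwise by $h\Lambda$ have linearly independent weights. Indeed, an integral relation among the weights would force a multiplicative relation among the eigenvalues.

Suppose that $h\Lambda v=v$ and $\mu_V(v)=\xi_S$. Then $v$ lies in the sum of the elliptic lines fixed by $h\Lambda$. By the choice of $\xi$, their weights form a basis containing $\xi_S$ in its positive cone. These lines determine $v$ up to the action of $S$, so there are at most $n_x$ fixed points. The tangent space of the quotient at $[v]$ is the symplectic complement of these lines, and $h\Lambda$ has no eigenvalue $1$ on it. ∎

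**5.2.4. Proof of Theorem 5.1.3.** Let $x=[z]$ be fixed. The map $\varphi_H$ is equivariant and preserves $\mu$. Dividing the local model by $T'$, we obtain a smooth family $\psi_\eta$ of local $S$-equivariant symplectomorphisms of $V$ preserving $\mu_V$, with
$$
\psi_\eta(v)=\Lambda v+O(|v|^2+|\eta|). \tag{6}
$$
By non-degeneracy and compactness, there is $c>0$ such that $|h\psi_0(v)-v|\ge c|v|$ for all $h\in S$ and all small $v\in\mu_V^{-1}(0)$. So $x$ is isolated, and $\operatorname{Fix}(\varphi)$ is finite.

Compose $\varphi_H$ with the flow of a small invariant Hamiltonian which is supported near $Tz$ and equals a quadratic form on $V$ close to $Tz$. The estimate survives with $c/2$ in place of $c$, so the fixed set in $X$ is unchanged and $x$ remains non-degenerate. We may thus assume that Lemma 5.2.3 applies to $\Lambda$ at every fixed point.

Now consider the Hamiltonian diffeomorphism induced on $X_{\varepsilon\xi}$. As $\varepsilon\to0$, its fixed points accumulate only on $\operatorname{Fix}(\varphi)$. Those near $x$ are the $S$-orbits of solutions of
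$$
h\,\psi_{\varepsilon\xi'}(v)=v,\qquad \mu_V(v)=\varepsilon\xi_S,\qquad h\in S,
$$
where $\xi'$ is the restriction of $\xi$ to $\mathfrak t'$.

These solutions satisfy $|v|=O(\sqrt\varepsilon)$. Otherwise, by (6), a subsequence of the vectors $v/|v|$ would converge to a unit vector in $\mu_V^{-1}(0)$ fixed by some $h\Lambda$, contrary to non-degeneracy.

The rescaled maps $v\mapsto\varepsilon^{-1/2}\psi_{\varepsilon\xi'}(\varepsilon^{1/2}v)$ converge to $\Lambda$ in $C^1$ on compact sets. By Lemma 5.2.3 and the implicit function theorem, for small $\varepsilon$ there are at most $n_x$ fixed points near $x$, all non-degenerate. Apply (1) to the closed symplectic manifold $X_{\varepsilon\xi}$ [9, 16], and then Lemma 5.2.2:
$$
\sum_{x\in\operatorname{Fix}(\varphi)}\dim\mathcal{IH}^*_x\ \ge\ \sum_{x\in\operatorname{Fix}(\varphi)}n_x\ \ge\ b(X_{\varepsilon\xi})\ =\ \dim\mathrm{IH}^*(X).\qquad∎
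$$

## 6 Applications

We record three consequences of the counterexamples.

**Corollary 6.1.1.** *For every $n\ge3$ there are closed Kähler orbifolds of real dimension $2n$ and arbitrarily large total Betti number that have a non-degenerate Hamiltonian diffeomorphism with exactly $24(n-2)$ fixed points.*

*Proof.* Take the product of the map in Theorem 4.1.2 with a generic rotation of $\mathbb P^{n-3}$. The total Betti number is $(4m+20)(n-2)$. ∎

**6.1.2. Relative fixed points.** A *relative fixed point* of an equivariant map is a group orbit which is mapped to itself. Let $S^1$ act on $\mathbb C^3\times\mathbb T^2$ with weights $(1,1,2)$ on the first factor, and let $Z$ be a non-empty regular level of the moment map. Every Hamiltonian on $Z/S^1$ extends to a compactly supported invariant Hamiltonian. Theorem 3.1.2 therefore gives the following statement about a smooth, symplectically aspherical manifold.

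**Corollary 6.1.3.** *There is an invariant Hamiltonian on $\mathbb C^3\times\mathbb T^2$ whose time-one map has exactly $8$ relative fixed points on $Z$, all non-degenerate, although $\dim\mathrm H^*_{S^1}(Z)=12$.*

**6.1.4. Cup-length.** The orbifold in Theorem 3.1.2 has rational cup-length $n+2$. The cup-length form of the conjecture, also raised for orbifolds in [17], predicts at least $n+3$ fixed points. On a manifold this bound follows from (1) whenever the fixed points are non-degenerate. Taking $n\ge6$ gives the following.

**Corollary 6.1.5.** *On closed symplectic orbifolds, the cup-length bound fails even for non-degenerate Hamiltonian diffeomorphisms.*
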